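# Exact Markovian Decoherence in the Pointwise Lax-Phillips Formalism

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine which dynamical semigroups of a finite-level system are produced exactly, at all times, by a pointwise Lax-Phillips evolution acting on a normalizable pure-like state. They are precisely the semigroups of mixtures of unitary maps. When a $d$-level apparatus is added to a $d$-level system, one fixed smooth Hamiltonian produces every nondegenerate Lindblad semigroup, and a dense class of non-Markovian evolutions as well. The evolution is selected by the initial wave function on the time axis alone, and no smaller apparatus suffices. Two examples show that the smoothness and nondegeneracy qualifications cannot be dropped.

## 1. Introduction

Machida and Namiki [1] attribute the loss of coherence in a measurement to an average over a continuous family of Hilbert spaces. Tasaki, Eisenberg and Horwitz [2] found such a family in the quantum Lax-Phillips theory of Flesia and Piron [3]. They showed that a pointwise evolution mixes pure states only if the Hamiltonian depends on time, and that a non-pointwise evolution can mix them even in a closed system. These results, and their later development [4], say when decoherence occurs. They leave open which laws of decoherence can occur, and in particular whether a pointwise evolution can give an exact semigroup.

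The closest results since then come from dilation theory. Exact dilations of semigroups are known for environments such as a Bose field [5]. Kümmerer and Maassen [6] characterized the semigroups produced by classical noise, using the path space of a Lévy process as environment. Dive, Mintert and Burgarth [7] dilated every analytic family of channels with an ancilla of dimension at most $d^2$. Their Hamiltonian depends on time, must be started at a sharp instant, and diverges at that instant for a dissipative semigroup. Bounded Hamiltonians give approximations [8].

Burgarth, Facchi and Hillier [9] made the construction of [7] autonomous by adding a Howland clock [10]. Their generator has exactly the Flesia-Piron form, but their clock is in a singular, point-localized state, which is not a vector of the Hilbert space. They remark that such localization should be expected to be necessary for exactness.

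We show here that it is generically unnecessary. Without an apparatus, a normalizable clock yields exactly the Kümmerer-Maassen semigroups (Theorem 1). Thus one deterministic path, entered at a random time, replaces the whole Lévy process. With a $d$-level apparatus, a single smooth Hamiltonian, independent of the target, yields all nondegenerate Lindblad semigroups (Theorem 2).

Three ideas in the proofs are borrowed. Passing from approximate to exact representation by iteration is the method of the open mapping theorem (compare [11] for positive sums). Listing a countable family along one function goes back to Birkhoff [12]. Haar averages over subalgebras serve as interior points in [13].

We now fix the formalism. The observed system has Hilbert space $\mathbb C^d$. The apparatus has Hilbert space $\mathbb C^k$ and a fixed initial unit vector $e$; the case $k=1$ means that there is no apparatus. Put $\mathcal H=\mathbb C^d\otimes\mathbb C^k$. A *pointwise evolution* on $\bar{\mathcal H}=L^2(\mathbb R;\mathcal H)$ is given by

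$$(U(\tau)\psi)_{t+\tau}=W_t(\tau)\psi_t,\qquad W_t(\tau)=V(t+\tau)V(t)^{-1},\tag{1}$$

where the propagator $V$ is a measurable unitary-valued function. The group $U(\tau)$ is the translation group conjugated by $V$, so it is unitary and strongly continuous. If $V$ is locally absolutely continuous, its generator is

$$K=-i\partial_t+H(t),\qquad H=i\dot VV^{-1}.\tag{2}$$

Every locally integrable Hamiltonian arises in this way.

The pure-like initial states of [2] are $\psi_t=f(t)\,\psi_0\otimes e$, with $\int|f|^2dt=1$. Time-independent observables of the system then see the density matrix $\Phi_\tau(|\psi_0\rangle\langle\psi_0|)$, where

$$\Phi_\tau=\int|f(t)|^2\,\pi(W_t(\tau))\,dt,\qquad \pi(W)\rho={\rm Tr}_{\mathbb C^k}\,W(\rho\otimes|e\rangle\langle e|)W^\dagger.\tag{3}$$

For $k=1$, $\pi(W)$ is the conjugation ${\rm Ad}\,W$. We say that $(V,f)$ *realizes* a family of channels $R_\tau$ if $\Phi_\tau=R_\tau$ for every $\tau\ge0$.

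## 2. Mixtures and Admissible Evolutions

Let $\mathcal A$ be a unital $*$-algebra of operators on $\mathcal H$. Its unitary group $G$ is a compact connected Lie group. Let $\mathcal C$ be the convex hull of $\pi(G)$, a compact set of channels. We regard channels as real linear maps on Hermitian matrices, with a fixed norm. "Interior" always means relative to the affine hull of $\mathcal C$.

Write $P\preceq Q$ when $Q-P$ is a nonnegative multiple of an element of $\mathcal C$. All elements of $\mathcal C$ preserve the trace, which gives three elementary facts.

**(O1)** Let $\mathcal S$ be a compact set of interior points and let $\epsilon>0$. There is $\eta>0$ such that $P\preceq Q+\epsilon R$ whenever $P,Q\in\mathcal C$, $\|P-Q\|\le\eta$ and $R\in\mathcal S$. Indeed, $R+(Q-P)/\epsilon\in\mathcal C$ for small $\eta$.

**(O2)** If $B,R\in\mathcal C$ and $B\preceq\frac32R$, then $2R-B\in\mathcal C$, and it is interior if $R$ is. Indeed, it is the midpoint of $R$ and $3R-2B\in\mathcal C$.

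**(O3)** Call a linear functional $\mu$ *positive* if $\mu\ge0$ on $\pi(G)$. By convex separation, $P\preceq Q$ if and only if $\mu(P)\le\mu(Q)$ for all positive $\mu$. A point of $\mathcal C$ is interior if and only if every positive $\mu$ vanishing there vanishes on $\pi(G)$.

Short times will be described by a reference process $X$ in $G$, of one of two kinds. In the first, $k$ is arbitrary and $X\equiv1$. In the second, $k=1$ and $X$ solves the Stratonovich equation

$$dX_\tau=-iH_0X_\tau\,d\tau-i\sum_{\alpha=1}^\nu A_\alpha X_\tau\circ d\beta_\alpha,\qquad X_0=1.\tag{4}$$

Here $H_0,A_\alpha\in\mathcal A$ are Hermitian and the $\beta_\alpha$ are independent Brownian motions. We call $X$ *noiseless* if $X\equiv1$ or $\nu=0$. Put $\Gamma_\tau=\mathbb E\,\pi(X_\tau)$. For (4) this is $e^{\tau L_0}$, with

$$L_0\rho=-i[H_0,\rho]-\tfrac12\sum_\alpha[A_\alpha,[A_\alpha,\rho]].\tag{5}$$

We call a continuous map $R:[0,\infty]\to\mathcal C$ *admissible* if it has the following two properties.

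1. $R_\tau$ is interior for $0<\tau\le\infty$.
2. For each $0<c<1$, we have $c\,\Gamma_\tau\preceq R_\tau$ for all sufficiently small $\tau\ge0$.

The only stochastic estimate that we need is the following one, proved in the Appendix.

**Lemma 1.** *There is $\tau_*\in(0,1]$ with the following property. Let $\varphi$ be a bounded probability density on $[0,1]$, and let $X^1,X^2,\dots$ be independent copies of $X$. With probability tending to one as $N\to\infty$,*

$$\frac1N\sum_{i=1}^N\int\varphi(t)\,\pi\big(X^i_{t+\tau}(X^i_t)^{-1}\big)\,dt\preceq\big(1+\tfrac19\tau^{1/4}\big)\Gamma_\tau\quad\text{for all }0\le\tau\le\tau_*.\tag{6}$$

## 3. Decoherence by a Train of Pulses

The aim of this section is the following result.

**Proposition 1.** *Every admissible $R$ is realized by a smooth $f$ and a continuous $V:\mathbb R\to G$ with $V(t)=1$ for $t\ge0$. If $X$ is noiseless, $V$ can be taken smooth. If $X\equiv1$, one smooth $V$ serves for all admissible $R$.*

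A *pulse* is a pair $(\gamma,\varphi)$. Here $\gamma:\mathbb R\to G$ is continuous and equals $1$ outside a compact interval, and $\varphi$ is a probability density with a smooth, compactly supported square root. The pulse is *smooth* if $\gamma$ is. Its *response* is

$$r_\tau=\int\varphi(t)\,\pi\big(\gamma(t+\tau)\gamma(t)^{-1}\big)\,dt,\tag{7}$$

a continuous function on $[0,\infty]$, with the convention $\gamma(\infty)=1$.

We first show that finitely many pulses fit under a multiple of $R$.

**Lemma 2.** *Let $R$ be admissible. There are a rational $\tau_0\in(0,1]$ and finitely many pulses whose mean response $b$ satisfies*

$$b_\tau\preceq\tfrac54R_\tau\quad(0\le\tau\le\infty),\qquad b_\tau\preceq(1+\tau^{1/4})\Gamma_\tau\quad(0\le\tau\le\tau_0).\tag{8}$$

*If $X$ is noiseless, the pulses are smooth and each has response $\Gamma_\tau$ for $\tau\le\tau_0$.*

*Proof.* Choose a rational $\tau_0\in(0,\tau_*]$ such that $\Gamma_\tau\preceq\frac98R_\tau$ for $\tau\le2\tau_0$. Take $\eta$ from (O1), with $\epsilon=\frac18$ and $\mathcal S=\{R_\tau:\tau_0\le\tau\le\infty\}$.

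Choose $2\tau_0=s_1<\dots<s_n<s_{n+1}=\infty$ so that $R$ varies by at most $\eta/4$ on each $[s_j,s_{j+1}]$. For $j\le n$ let $\zeta_j$ be a random element of $G$, with finitely many values, such that $\mathbb E\,\pi(\zeta_j)=R_{s_j}$. Define a random path by

$$Z_s=\begin{cases}X_s,&0\le s<s_1,\\ \zeta_j,&s_j\le s<s_{j+1},\\ \zeta_n,&s<0\text{ or }s=\infty.\end{cases}$$

Let $\varphi$ have a smooth square root and support in $[\delta/2,\delta]$, where $\delta<\tau_0$. Let $r$ be given by (7) with $Z$ in place of $\gamma$. Put

$$M_\tau=\theta_\tau\Gamma_\tau+(1-\theta_\tau)R_\tau,\qquad\theta_\tau=\int_{t+\tau<s_1}\varphi(t)\,dt.$$

Since $\theta_\tau=0$ for $\tau\ge2\tau_0$, we have $M_\tau\preceq\frac98R_\tau$ for all $\tau$.

The mean $\mathbb E\,\pi(Z_s)$ equals $\Gamma_s$ for $0\le s<s_1$, and it lies within $\eta/4$ of $R_s$ afterwards. Also $\mathbb E\sup_{0\le t\le\delta}\|Z_t-1\|\to0$ as $\delta\to0$. By the uniform continuity of $\pi$, $\Gamma$ and $R$, we can therefore fix $\delta$ so that

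$$\|\mathbb E\,r_\tau-M_\tau\|\le\eta/2\qquad(\tau_0\le\tau\le\infty).$$

Now take $N$ independent copies of $Z$. The function $r$ is a bounded random element of the separable Banach space of continuous functions on $[\tau_0,\infty]$. By the law of large numbers in such spaces [14], the mean of its $N$ copies is uniformly within $\eta/4$ of $\mathbb E\,r$, with probability tending to one. For $\tau\le\tau_0$ only the part $Z=X$ enters $r_\tau$, so Lemma 1 applies. Fix $N$ and a sample for which both conclusions hold.

Remove the jumps of each sample path by interpolating in $G$ on short intervals that avoid $[\delta/2,\delta+\tau_0]$. This can be done smoothly if $X$ is noiseless. If the intervals have total length $\kappa$, then $r_\tau$ changes by at most $\kappa\|\varphi\|_\infty\,{\rm diam}\,\mathcal C$, and it does not change for $\tau\le\tau_0$. Choose $\kappa$ so that this bound is at most $\eta/4$.

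The paths $\gamma(s)=Z_s\zeta_n^{-1}$ are now pulses, and the constant right factor cancels in (7). For $\tau\ge\tau_0$ we have $\|b_\tau-M_\tau\|\le\eta$, so $b_\tau\preceq M_\tau+\frac18R_\tau\preceq\frac54R_\tau$. For $\tau\le\tau_0$, (6) gives the second inequality in (8), and also $b_\tau\preceq\frac{10}9\Gamma_\tau\preceq\frac54R_\tau$. ∎

Next we place infinitely many pulses on one time axis. Let $(\gamma_m,\varphi_m)$, $m\ge1$, be pulses with $\gamma_m=1$ and $\varphi_m=0$ outside $[-l_m,l_m]$, where $l_m\ge1$. Set

$$x_0=0,\qquad x_m=5(l_m+x_{m-1}).$$

Define the *train* by $V(t)=\gamma_m(t+x_m)$ for $|t+x_m|\le l_m$, and $V(t)=1$ elsewhere. These intervals are disjoint and run off to $-\infty$. The response of the $m$-th pulse within the train is

$$\tilde r^m_\tau=\int\varphi_m(t+x_m)\,\pi\big(V(t+\tau)V(t)^{-1}\big)\,dt.$$

It is continuous on $[0,\infty]$. It depends only on the first $m$ pulses, because later pulses lie further in the past.

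The pulses $1,\dots,m-1$ lie in $[-2x_{m-1},0]$. The $m$-th pulse can reach them only at lags in $[x_m-l_m-2x_{m-1},\,x_m+l_m]$. Hence $\tilde r^m_\tau$ equals the isolated response $r^m_\tau$ unless $x_m/2<\tau<2x_m$. These exceptional intervals are disjoint and lie above $\tau=1$. For any finite nonempty set $I$ of indices we conclude that

$$\Big\|\frac1{|I|}\sum_{m\in I}(\tilde r^m_\tau-r^m_\tau)\Big\|\le\frac{{\rm diam}\,\mathcal C}{|I|},\tag{9}$$

and that the left side vanishes for $\tau\le1$.

*Proof of Proposition 1.* Let $R$ be admissible and take $b,\tau_0$ from Lemma 2. Take $\eta'$ from (O1), with $\epsilon=\frac14$ and $\mathcal S=\{R_\tau:\tau_0\le\tau\le\infty\}$.

Append the pulses of Lemma 2 to the part of the train already built, repeating each of them the same large number of times. Let $B$ be the mean of their responses within the train. By (9) we can arrange that

$$B=b\ \text{ on }[0,\tau_0],\qquad\|B-b\|\le\eta'\ \text{ on }[\tau_0,\infty].\tag{10}$$

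Then $B\preceq\frac32R$ everywhere. By (O2), $R'=2R-B$ takes values in $\mathcal C$ and is interior for $\tau>0$. For each $c<1$ and small $\tau$, (8) gives

$$R'_\tau\succeq(2c-1-\tau^{1/4})\,\Gamma_\tau.$$

Thus $R'$ is again admissible, and $R=\frac12B+\frac12R'$.

Repeat the step with $R'$, and so on. Let $I_j$ be the set of indices added at step $j$, and $B^{(j)}$ their mean response. Later steps do not change $B^{(j)}$. After $J$ steps the remainder is $2^{-J}$ times a channel. Therefore

$$R_\tau=\sum_{j\ge1}2^{-j}B^{(j)}_\tau=\int|f(t)|^2\,\pi(W_t(\tau))\,dt,$$

where

$$f(t)=\sum_{j\ge1}\sum_{m\in I_j}\Big(\frac{2^{-j}}{|I_j|}\,\varphi_m(t+x_m)\Big)^{1/2}.$$

The terms of $f$ have disjoint, locally finite supports, so $f$ is smooth and normalized. If the pulses are smooth, so is $V$.

Finally let $X\equiv1$. For rational $\sigma>0$, consider the smooth pulses whose response is the identity map for $\tau\le\sigma$. Their responses lie in a separable metric space, so some countable subfamily $\mathcal P_\sigma$ has uniformly dense responses among them. Form one train in which each member of each $\mathcal P_\sigma$ occurs infinitely often. This train does not depend on $R$.

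At each step of the iteration, replace the pulses of Lemma 2 by members of $\mathcal P_{\tau_0}$ whose responses differ from theirs by at most $\eta'/2$. Then select equally many unused occurrences of each in the train, enough to make the bound (9) at most $\eta'/2$. Now (10) holds, and the rest of the proof is unchanged. ∎

## 4. Semigroups in the Flesia-Piron Approach

In this section there is no apparatus. We use the following theorem of Kümmerer and Maassen [6]. A semigroup of channels $e^{\tau L}$ on $\mathbb C^d$ consists of mixtures of unitary conjugations if and only if

$$L\rho=-i[H_0,\rho]-\frac12\sum_\alpha[A_\alpha,[A_\alpha,\rho]]+\sum_j\lambda_j\big(U_j\rho U_j^\dagger-\rho\big),\tag{11}$$

where the sums are finite, $H_0$ and $A_\alpha$ are Hermitian, $U_j$ is unitary and $\lambda_j>0$.

**Theorem 1.** *Let $k=1$. A semigroup of channels $e^{\tau L}$ is realized by a pointwise evolution and a normalizable $f$ if and only if $L$ has the form (11). In that case $f$ can be taken smooth and $V$ continuous. If $L$ can be written in the form (11) without double commutators, then $V$, and hence $H(t)$, can be taken smooth.*

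*Proof.* Necessity follows from (3) and the theorem just quoted. For sufficiency we show that the semigroup is admissible in a suitable rotating frame.

Write $g(s)=e^{iH_0s}ge^{-iH_0s}$. Let $\mathcal A$ be the unital $*$-algebra generated by all $A_\alpha(s)$ and $U_j(s)$, $s\in\mathbb R$. With $dg$ the Haar measure of its unitary group $G$, put

$$H'=\int_GgH_0g^{-1}\,dg.$$

This operator commutes with $\mathcal A$. Since $[H_0,\mathcal A]\subset\mathcal A$, we also have

$$H_0-H'=\int_G[H_0,g]\,g^{-1}\,dg\in\mathcal A.$$

Replacing $H_0$ by $H_0-H'$ does not change $\mathcal A$. If a $G$-valued $V$ realizes the resulting semigroup, then $e^{-iH't}V(t)$ realizes the original one. We may therefore assume that $H_0\in\mathcal A$.

Take the reference process (4) and put $\lambda=\sum_j\lambda_j$. The Dyson expansion reads

$$e^{\tau L}=e^{-\lambda\tau}\sum_{n\ge0}\sum_{j_1,\dots,j_n}\lambda_{j_1}\cdots\lambda_{j_n}\int_{0<t_1<\dots<t_n<\tau}\Gamma_{\tau-t_n}\,{\rm Ad}\,U_{j_n}\cdots{\rm Ad}\,U_{j_1}\,\Gamma_{t_1}\,d^nt.\tag{12}$$

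The set $\mathcal C$ is closed under composition. Hence $e^{\tau L}\in\mathcal C$ and $e^{\tau L}\succeq e^{-\lambda\tau}\Gamma_\tau$. This gives the second condition of admissibility.

For the first condition, let $\mu$ be positive with $\mu(e^{\tau L})=0$ for some $\tau>0$. Then $\mu$ vanishes on every integrand in (12), since it is nonnegative and continuous there.

By the Stroock-Varadhan theorem [15], the support of the law of $X_s$ is the closure of the endpoints at time $s$ of

$$\dot x=-i\Big(H_0+\sum_\alpha u_\alpha A_\alpha\Big)x,\qquad x(0)=1,$$

with piecewise constant controls $u_\alpha$. Short strong controls produce, in the limit, kicks $e^{-iyA_\alpha}$ with arbitrary real $y$. Consequently

$$\mu\Big({\rm Ad}\big[e^{-iH_0\tau}g_n(s_n)\cdots g_1(s_1)\big]\Big)=0\tag{13}$$

whenever $0<s_1<\dots<s_n<\tau$ and each $g_i$ is a kick or one of the $U_j$. The left side is real analytic in the $s_i$, so (13) holds for all real $s_i$.

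The closure $G_0$ of the set of products $g_n(s_n)\cdots g_1(s_1)$ is a closed subsemigroup of a compact group, hence a group. It has the same commutant as $\mathcal A$. The Haar averages of ${\rm Ad}\,g$ over $G_0$ and over $G$ are therefore the same map $\mathcal E$, the Hilbert-Schmidt projection onto this commutant. Since $e^{-iH_0\tau}\in G$, averaging (13) over $G_0$ gives

$$0=\mu(\mathcal E)=\int_G\mu({\rm Ad}\,g)\,dg.$$

Hence $\mu$ vanishes on $\pi(G)$. By (O3), both $e^{\tau L}$ and $\mathcal E$ are interior.

It remains to find the limit at infinity. Since $e^L$ is interior, $e^L=c\,\mathcal E+(1-c)Q$ with $0<c<1$ and $Q\in\mathcal C$. Every $P\in\mathcal C$ satisfies $P\mathcal E=\mathcal EP=\mathcal E$. Thus

$$e^{nL}-\mathcal E=(1-c)^n(Q^n-\mathcal E),$$

and $e^{\tau L}\to\mathcal E$ as $\tau\to\infty$. The semigroup is admissible, and Proposition 1 applies. Without double commutators, $X$ is noiseless. ∎

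## 5. A Universal Hamiltonian

We now include the apparatus, so that the reduced evolution need not preserve the maximally mixed state. A Lindblad generator is *nondegenerate* if its Kossakowski matrix is positive definite. Equivalently, its Choi matrix is positive definite on the orthogonal complement of the maximally entangled vector. Such generators form an open dense subset of all Lindblad generators.

**Theorem 2.** *For each $d$ there is a smooth Hamiltonian $H(t)$ on $\mathbb C^d\otimes\mathbb C^d$, vanishing for $t\ge0$, with the following property. Let $R_\tau$, $0\le\tau\le\infty$, be a continuous family of channels such that*

*(a) the Choi matrix of $R_\tau$ is positive definite for $0<\tau\le\infty$;*

*(b) for each $c<1$, the map $R_\tau-c\,{\rm id}$ is completely positive for all sufficiently small $\tau\ge0$.*

*Then $R$ is realized by $K=-i\partial_t+H(t)$ and a smooth normalized $f$. In particular, this holds for every nondegenerate Lindblad semigroup.*

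*If $k<d$, some nondegenerate semigroup is not realized by any pointwise evolution with a $k$-level apparatus.*

*Proof.* Let $G$ be the full unitary group of $\mathcal H$, and let $X\equiv1$. Then $\pi(G)$ is the set of channels with at most $k$ Kraus operators. Extreme channels need at most $d$ Kraus operators [16]. Thus for $k=d$ the set $\mathcal C$ consists of all channels, and its interior consists of those with positive definite Choi matrix. Conditions (a) and (b) say that $R$ is admissible. The first assertion follows from the last part of Proposition 1.

Let $L$ be nondegenerate. The Choi matrix of ${\rm id}$ is a multiple of the projection onto the maximally entangled vector. Hence $L+\lambda\,{\rm id}$ has a positive definite Choi matrix for large $\lambda$. This means that $L=\lambda(\Psi-{\rm id})$ with $\Psi$ an interior channel. The map

$$e^{\tau L}-e^{-\lambda\tau}({\rm id}+\lambda\tau\Psi)$$

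is completely positive. This gives (b), and (a) for finite $\tau$.

Write $\Psi=c\,\mathcal D+(1-c)Q$, where $c>0$, $Q$ is a channel and $\mathcal D\rho=({\rm Tr}\,\rho)\,1/d$. On traceless Hermitian matrices, $\Psi$ contracts the trace norm by the factor $1-c$. Therefore $e^{\tau L}\rho\to({\rm Tr}\,\rho)\rho_*$, where $\rho_*=\Psi\rho_*\ge(c/d)\,1$. This gives (a) at $\tau=\infty$.

Finally let $k<d$, and put $\Psi_\omega\rho=({\rm Tr}\,\rho)\,\omega$ for a state $\omega$. If $\omega$ is pure, $\Psi_\omega$ is an extreme channel that needs $d$ Kraus operators, so $\Psi_\omega\notin\mathcal C$. Since $\mathcal C$ is closed, the same holds for some positive definite $\omega$. The generator $\Psi_\omega-{\rm id}$ is then nondegenerate, and its semigroup converges to $\Psi_\omega\notin\mathcal C$. But (3) always lies in $\mathcal C$. ∎

Conditions (a) and (b) involve neither a semigroup law nor differentiability. In fact, the evolutions produced by this one Hamiltonian are uniformly dense among all continuous families of channels on $[0,\infty]$ with $R_0={\rm id}$. To see this, put $\chi_\tau=\min(1,\tau/\epsilon)$. The family

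$$(1-\chi_\tau)\,{\rm id}+\chi_\tau\big((1-\epsilon)R_\tau+\epsilon\mathcal D\big)$$

satisfies (a) and (b), and it tends uniformly to $R$ as $\epsilon\to0$.

## 6. Examples

We give two cases in which Theorem 1 provides a smooth Hamiltonian, and then two that mark the limits of the theorems.

For a two-level system, every generator with $L1=0$ can be written, in suitable axes, as

$$L\rho=-i[H_0,\rho]+\sum_j\lambda_j(\sigma_j\rho\sigma_j-\rho),\qquad\lambda_j\ge0.$$

All such semigroups are realized by a smooth $H(t)$ without an apparatus. This includes exponential depolarization, which the closed evolutions of [2] cannot give (compare [17]). Those evolutions are averages of ${\rm Ad}\,e^{-i\kappa(\sigma)\tau}$, so their trace as linear maps is an average of $|{\rm Tr}\,e^{-i\kappa(\sigma)\tau}|^2$. The time mean of this quantity is at least $2$, whereas for depolarization the trace tends to $1$.

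In any dimension, a projective measurement performed at a constant rate has the generator

$$L\rho=\lambda\Big(\sum_{n=1}^mP_n\rho P_n-\rho\Big).$$

The sum is the mean of ${\rm Ad}\,U^j$ over $0\le j<m$, with $U=\sum_ne^{2\pi in/m}P_n$. This semigroup too is realized by a smooth $H(t)$ without an apparatus.

Continuous measurement behaves differently. Theorem 1 realizes it with a continuous propagator, and this propagator is necessarily rough.

**Proposition 2.** *Let $L=-\frac12[A,[A,\cdot\,]]$, where $A$ is Hermitian with at least three distinct eigenvalues. Whatever $k$ is, no propagator that is differentiable almost everywhere realizes $e^{\tau L}$. In particular, no locally integrable Hamiltonian does.*

*Proof.* Suppose that $(V,f)$ realizes $e^{\tau L}$, and let $\langle\cdot\rangle$ denote the average with weight $|f|^2$. Take unit eigenvectors $u_j$ with eigenvalues $a_1<a_2<a_3$. Each pure state $u_j$ is stationary. Hence $W_t(\tau)(u_j\otimes e)=u_j\otimes z_j$ almost surely, with unit vectors $z_j=z_j(t,\tau)$, and

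$$\langle(z_j,z_l)\rangle=e^{-\tau(a_j-a_l)^2/2}.$$

Write $a_2=\theta a_1+(1-\theta)a_3$. Expanding in $\tau$, the terms of orders zero and one cancel in

$$\big\langle\|\theta z_1+(1-\theta)z_3-z_2\|^2\big\rangle=O(\tau^2).$$

On the other hand,

$$\|\theta z_1+(1-\theta)z_3-z_2\|\ge1-\|\theta z_1+(1-\theta)z_3\|\ge\tfrac12\theta(1-\theta)\|z_1-z_3\|^2.$$

Thus $y_\tau=\|z_1-z_3\|^2/\tau$ is bounded in mean square as $\tau\to0$, while $\langle y_\tau\rangle\to(a_3-a_1)^2>0$. If $V$ were differentiable almost everywhere, then $y_{1/n}\to0$ almost surely. Uniform integrability would give $\langle y_{1/n}\rangle\to0$, a contradiction. ∎

The last example is amplitude damping, the model treated in [9]. For this degenerate generator, the expectation expressed there is correct.

**Proposition 3.** *Let $L\rho=\sigma_-\rho\sigma_+-\frac12\{\sigma_+\sigma_-,\rho\}$, with $\sigma_-=|0\rangle\langle1|$. No pointwise evolution with a finite apparatus and a normalizable $f$ realizes $e^{\tau L}$.*

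*Proof.* Suppose that one does. The state $|0\rangle$ is stationary, so almost surely

$$W_t(\tau)|0,e\rangle=|0\rangle\otimes y,\qquad W_t(\tau)|1,e\rangle=|1\rangle\otimes z+|0\rangle\otimes z',$$

with $\|y\|=1$. The decay of the population and of the coherence give $\langle\|z\|^2\rangle=e^{-\tau}$ and $\langle(y,z)\rangle=e^{-\tau/2}$. Hence $\langle\|z-e^{-\tau/2}y\|^2\rangle=0$. Put

$$u_t=e^{-t/2}V(t)^{-1}|1,e\rangle,\qquad v_t=V(t)^{-1}|0,e\rangle,\qquad T_s=V(s)^{-1}\sigma_-V(s).$$

With $s=t+\tau$, the relation $z=e^{-\tau/2}y$ becomes

$$T_su_t=e^{-s/2}v_t.\tag{14}$$

By Fubini's theorem, there is an infinite set of $t$ for which (14) holds at almost every $s>t$. Since $\mathcal H$ is finite dimensional, this set contains $t_1<\dots<t_n<t$ such that $(u_t,v_t)$ is a linear combination of the pairs $(u_{t_i},v_{t_i})$. By linearity, (14) then holds for this $t$ at some $s$ with $t_n<s<t$. Taking norms and using $\|T_s\|=1$ gives $e^{-s/2}\le e^{-t/2}$, which is false. ∎

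## 7. Conclusion

The pointwise Lax-Phillips theory gives exact irreversible laws from normalizable states. Without an apparatus, its semigroups are exactly those of classical noise, although the only random quantity is the initial position on the time axis. With a $d$-level apparatus, the dependence on initial conditions observed in [2] extends to every nondegenerate Lindblad law under a single Hamiltonian.

Exactness has a cost. If $H$ is bounded on ${\rm supp}\,f+[0,1]$, then $\Phi_\tau$ differs from the identity by a commutator up to $O(\tau^2)$, and no dissipative semigroup results. A smooth realization of such a semigroup therefore needs an unbounded $H(t)$ and an $f$ of noncompact support, in line with the general energy obstructions of [18].

Our construction gives no bound on the tails of $f$. We have not determined exactly which generators (11) allow a locally integrable Hamiltonian, or exactly which degenerate generators can be realized with an apparatus.

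## Appendix

We prove Lemma 1. If $X$ is noiseless, the left side of (6) equals $\Gamma_\tau$. We may thus assume (4) with $\nu\ge1$. Constants $C,c$ depend only on the process and may change from line to line.

Put $D_\alpha=-i[A_\alpha,\cdot\,]$ and $Y_\tau=\Gamma_\tau^{-1}{\rm Ad}\,X_\tau$. By Itô's formula, $Y$ is a martingale satisfying

$$dY_\tau=\sum_\alpha\Gamma_\tau^{-1}D_\alpha\Gamma_\tau\,Y_\tau\,d\beta_\alpha,\qquad Y_0={\rm id}.\tag{A1}$$

We first show that there is $\tau_*\in(0,1]$ such that, for every real linear functional $\ell$,

$$\|\ell(Y_h)\|_{L^2}\le C\,\|\ell(Y_\tau)\|_{L^1}\qquad(0<h\le\tau_*,\ \ h/2\le\tau\le h).\tag{A2}$$

Expand $\Gamma_s^{-1}D_\alpha\Gamma_s=\sum_{j\ge0}s^jD_{\alpha,j}$, where $\|D_{\alpha,j}\|\le C^{2j+1}$. To a word $w=((\alpha_1,j_1),\dots,(\alpha_n,j_n))$ assign the weight $|w|=\sum_i(2j_i+1)$, the product $D_w=D_{\alpha_n,j_n}\cdots D_{\alpha_1,j_1}$, and the Itô integral

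$$c_w(\tau)=\int_{0<s_1<\dots<s_n<\tau}s_1^{j_1}\cdots s_n^{j_n}\,d\beta_{\alpha_1}(s_1)\cdots d\beta_{\alpha_n}(s_n).$$

For the empty word, $D_w={\rm id}$ and $c_w=1$. Iterating (A1) gives

$$Y_\tau=\sum_wc_w(\tau)D_w.\tag{A3}$$

We have $\|c_w(\tau)\|_{L^2}\le\tau^{|w|/2}$, and there are at most $(2\nu)^p$ words of weight $p$. Hence (A3) converges absolutely in $L^2$ for small $\tau$.

Let $\mathcal B$ be the finite-dimensional span of the $D_w$; the process $Y$ takes its values in $\mathcal B$. Choose $q$ so that the words of weight at most $q$ already span $\mathcal B$. Put

$$m=\max_{|w|\le q}\tau^{|w|/2}|\ell(D_w)|.$$

For $\tau\le1$ and $M\in\mathcal B$ we then have $|\ell(M)|\le C\tau^{-q/2}m\|M\|$. At a time $s\le2\tau$, the part of (A3) with $|w|>q$ lies in $\mathcal B$ and has $L^2$ norm $O(\tau^{(q+1)/2})$. Its contribution to $\ell(Y_s)$ thus has $L^2$ norm at most $C\sqrt\tau\,m$. In particular, $\|\ell(Y_h)\|_{L^2}\le Cm$.

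By Brownian scaling, the family $(c_w(\tau))$ has the law of $(\tau^{|w|/2}c_w(1))$. The variables $c_w(1)$ are linearly independent. Indeed, different sequences $(\alpha_1,\dots,\alpha_n)$ give orthogonal integrals, and for a fixed sequence the Itô isometry reduces the claim to the independence of monomials on a simplex. Equivalence of norms in finite dimension now gives

$$\|\ell(Y_\tau)\|_{L^1}\ge(c-C\sqrt\tau)\,m.$$

This proves (A2).

The same lower bound shows that $\ell\mapsto\|\ell(Y_h)\|_{L^2}$ is a Euclidean norm on the dual of $\mathcal B$. Let $|\cdot|_h$ be the dual norm on $\mathcal B$. Using an orthonormal basis of functionals, we find $\mathbb E|Y_h|_h^2=\dim\mathcal B$. Therefore $\mathbb E|Y_h-{\rm id}|_h^2\le\dim\mathcal B$.

Now put $Y^i_{t,\tau}=\Gamma_\tau^{-1}{\rm Ad}\big(X^i_{t+\tau}(X^i_t)^{-1}\big)$. The left side of (6) is $\Gamma_\tau+\Gamma_\tau\Delta_\tau$, where

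$$\Delta_\tau=\int_0^hdu\ \frac1N\sum_{i=1}^N\sum_{j\ge0}\varphi(u+jh)\big(Y^i_{u+jh,\tau}-{\rm id}\big).$$

For fixed $u$, the processes $(Y^i_{u+jh,\tau})_{0\le\tau\le h}$ are independent copies of $Y$, because they depend on disjoint sets of Brownian increments. The integrand is thus a martingale in $\tau$, to which at most $2/h$ values of $j$ contribute. Doob's inequality gives

$$\mathbb E\sup_{\tau\le h}|\Delta_\tau|_h\le2h\|\varphi\|_\infty\Big(\frac{2\dim\mathcal B}{hN}\Big)^{1/2}\le C\|\varphi\|_\infty\sqrt{h/N}.$$

Multiply by $h^{-1/4}$ and sum over $h=2^{-n}\tau_*$, $n\ge0$. The sum is $O(N^{-1/2})$. Fix $\epsilon>0$. By Markov's inequality, with probability tending to one,

$$|\Delta_\tau|_h\le\epsilon\,\tau^{1/4}\qquad\text{for all these }h\text{ and all }h/2<\tau\le h.\tag{A4}$$

Let $\mu$ be positive, and apply (A2) to $\ell(M)=\mu(\Gamma_\tau M)$. Since $\ell(Y_\tau)=\mu({\rm Ad}\,X_\tau)\ge0$, we have $\|\ell(Y_\tau)\|_{L^1}=\mu(\Gamma_\tau)$. On the event (A4), therefore,

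$$\mu(\Gamma_\tau\Delta_\tau)\le|\Delta_\tau|_h\,\|\ell(Y_h)\|_{L^2}\le C\epsilon\,\tau^{1/4}\mu(\Gamma_\tau).$$

Choosing $\epsilon=1/(9C)$ and using (O3) gives (6) for $0<\tau\le\tau_*$. The case $\tau=0$ is immediate. ∎
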